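\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title[A short proof of the Deijfen--H\"aggstr\"om theorem]{A short proof of
the Deijfen--H\"aggstr\"om theorem on biased random walk in translation
invariant percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a supercritical i.i.d.\ percolation cluster, a strong bias reduces the speed
of a random walk to zero. Deijfen and H\"aggstr\"om showed that a translation
invariant percolation on $\Z^2$ can have the reverse effect: the speed is zero
when the bias $\beta$ is below a prescribed critical value, and
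$(\beta-1)/(\beta+1)$ when it is above. We give a short proof. Our example is
translation invariant by definition, its positive speed comes from one formula
for the Green function, and its zero speed comes from a bound on backtracking
that holds in every configuration. The proof also shows that either speed can
be arranged at the critical value.
\end{abstract}

\maketitle

\section{Introduction}

We consider a walk with drift on a random subgraph of the square lattice. Let
$E$ be the set of nearest-neighbor edges of $\Z^2$, and fix a configuration in
$\{{\rm open,closed}\}^E$ and a bias $\beta>1$. The walk $Z_t=(X_t,Y_t)$,
$t=0,1,2,\ldots$, starts at the origin. At each step it crosses one of the open
edges at its current position, chosen with probability proportional to a weight
which is $\beta$ for the edge leading to the right and $1$ for the others. At an
isolated vertex it does not move. Its speed is the limit of $X_t/t$, if there
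is one.

For supercritical i.i.d.\ percolation, \citet{BD} predicted that the speed is
positive below a critical bias and zero above it, because a strong drift holds
the walk in dead ends. \citet{BGP} and \citet{Sz} established the two regimes
for small and for large bias. Sharpness of the transition was proved by
\citet{AH} for a model on the ladder, and by \citet{FH} on $\Z^d$ for a close
variant of the walk above. \citet{DH} showed that the two regimes can change
places if the percolation is only assumed to be translation invariant. To state
their result, let $\Pb_{\Psi,\beta}$ govern a configuration with law $\Psi$
together with the walk on it, and let $\{0\leftrightarrow\infty\}$ be the event
that the cluster of the origin is infinite.

\begin{theorem}[Deijfen and H\"aggstr\"om]\label{th:main}
Let $\gamma>1$ and put $\beta_c=\gamma$. There is a translation invariant
probability measure $\Psi$ on $\{{\rm open,closed}\}^E$, under which an infinite
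cluster exists a.s., such that for every $\beta>1$ we have
$\Pb_{\Psi,\beta}$-a.s.\ on $\{0\leftrightarrow\infty\}$ that
\[
\lim_{t\to\infty}\frac{X_t}{t}=
\begin{cases}
0 & \text{if } \beta<\beta_c,\\[1mm]
\dfrac{\beta-1}{\beta+1} & \text{if } \beta>\beta_c.
\end{cases}
\]
\end{theorem}

The purpose of this note is to give a simpler proof. Deijfen and H\"aggstr\"om
suspected that either speed could be obtained at $\beta=\beta_c$ by tuning their
model. For our model this follows from the same proof; see the end of
Section~\ref{sect:zero}.

The original proof is the only earlier one that we know of, and we keep its
mechanism. The tree with dyadically arranged rows, the hook-shaped traps with
entrances of logarithmic length, and the use of Borel--Cantelli to decide which
traps catch the walk are all from \citet{DH}. The simplifications are as
follows.
\begin{enumerate}[(1)]
\item They build a configuration recursively, take weak limits of its random
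translates, and check that its structure survives. We read the configuration
off a random grid, and no limit is needed.
\item They obtain the positive speed for three percolation measures in turn, by
a coupling and by estimating several kinds of excursion. We bound the time spent
at all vertices where the drift may differ from $(\beta-1)/(\beta+1)$ by means
of one formula for the Green function.
\item They need three lemmas on visits to a trap. We never estimate the duration
of a visit. Instead we use that a biased walk on any subgraph of $\Z^2$
backtracks only $O(\log t)$ by time $t$.
\end{enumerate}
The tools themselves are standard. The random grid is the usual odometer of
ergodic theory, and stationary directed trees were used for counterexamples on
random walk in random environment by \citet{ZM} and \citet{BZZ}. Backtracking
bounds and electrical methods are common in the subject; see the survey of
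\citet{BF}. Apart from textbook limit theorems, we quote only two basic
identities for electrical networks.

Section~\ref{sect:construction} defines $\Psi$ and collects the geometry that we
need in one lemma. Sections~\ref{sect:positive} and~\ref{sect:zero} treat
$\beta>\beta_c$ and $\beta<\beta_c$, respectively.

\section{The construction}\label{sect:construction}

\subsection{Rows and walls}

Let $A_0=\Z$, and let $B_0$ be a uniformly chosen coset of $3\Z$. For $k\ge0$,
choose $A_{k+1}$ uniformly among the ten cosets of $10^{k+1}\Z$ inside $A_k$,
and $B_{k+1}$ uniformly among the two cosets of $3\cdot2^{k+1}\Z$ inside $B_k$,
all choices being independent. Almost surely
$\bigcap_kA_k=\bigcap_kB_k=\emptyset$.

The \emph{column} $\{x\}\times\Z$ has \emph{order} $w(x)=\max\{k:x\in A_k\}$.
A \emph{row} is a line $\Z\times\{y\}$ with $y\in B_0$, and its order is
$\max\{k:y\in B_k\}$. A \emph{$k$-band} is the set of rows lying strictly between
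two consecutive rows of order greater than $k$. Its middle row has order $k$,
and its other rows have smaller order. We open the following edges, and give
them directions for later reference (the walk ignores the directions); see
Figure~\ref{fig}.
\begin{enumerate}[(i)]
\item In each row of order $k$, open the edge from column $x$ to column $x+1$
whenever $w(x)\le k$. Direct it to the right.
\item In each column of order $k$, open the vertical path from the bottom row to
the top row of each $k$-band. Call this path a \emph{wall}, and direct its edges
towards the middle row.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.95,yscale=0.45]
\foreach \y in {0,4,8} \draw (0,\y)--(10,\y);
\foreach \y in {2,6} \draw (0,\y)--(2,\y) (2.3,\y)--(10,\y);
\foreach \y in {1,3,5,7}
  \draw (0,\y)--(2,\y) (2.3,\y)--(5,\y) (5.3,\y)--(8,\y) (8.3,\y)--(10,\y);
\draw (2,1)--(2,7);
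\foreach \x in {5,8} \draw (\x,1)--(\x,3) (\x,5)--(\x,7);
\draw (6.5,4)--(6.5,4.33)--(5.8,4.33)--(5.8,4.67)--(9,4.67);
\draw[very thick,->] (0,1)--(2,1)--(2,4)--(10.2,4);
\foreach \y in {1,3,5,7} \node[left] at (0,\y) {\scriptsize $0$};
\foreach \y in {2,6} \node[left] at (0,\y) {\scriptsize $1$};
\node[left] at (0,4) {\scriptsize $2$};
\foreach \y in {0,8} \node[left] at (0,\y) {\scriptsize $>2$};
\node[below] at (2,0) {\scriptsize $2$};
\foreach \x in {5,8} \node[below] at (\x,0) {\scriptsize $1$};
\end{tikzpicture}
\caption{Part of a $2$-band, with five walls, a trap and a directed path (bold).
The numbers are orders of rows and columns. Horizontal distances are not to
scale.}\label{fig}
\end{figure}

\subsection{Attaching traps}

A \emph{stretch of order $k$} is the part of a row of order $k$ between two
consecutive columns of $A_k$. It has length $10^k$. Let
\[
e_k=\lceil\log_\gamma k\rceil ,
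\]
and fix $k_0\geq 2$ such that $1\le e_k<10^k/2$ for all $k\ge k_0$.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item From the midpoint of each stretch of order $k\ge k_0$, open the path that
takes one step up, $e_k$ steps left, one step up and $e_k+10^{k-1}$ steps right.
This is a \emph{trap} of order $k$. Its first vertex is its \emph{anchor}, its
last vertex is its \emph{tip}, and its upper horizontal part is its \emph{core}.
Direct its edges towards the anchor.
\end{enumerate}
The columns through the interior of a stretch of order $k$ have order less than
$k$, so their walls stay at least three steps away from the stretch. Hence a
trap meets the other open edges only at its anchor.

All remaining edges are closed, and $\Psi$ is the law of the resulting
configuration. It is translation invariant, because the law of the grid is
unchanged when all the $A_k$ are shifted by one integer and all the $B_k$ by
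another.

\subsection{The path to infinity}

Every non-isolated vertex has exactly one outgoing edge. By (i) and (ii),
\begin{equation}\label{eq:max}
\parbox{0.82\textwidth}{a directed path at the crossing of a row of order $j$
and a column of order $i$ leaves that column to the right, along a row of order
$\max\{i,j\}$.}
\end{equation}
So directed paths continue to infinity. There are no cycles, since a cycle
would have to be directed. Thus each nontrivial cluster is an infinite tree, in
which the directed paths from any two vertices merge. In particular every vertex
of a row lies in an infinite cluster.

Write $x(z)$ for the first coordinate of a vertex $z$. From now on, $C$ and $c$
are positive finite constants that depend only on $\gamma$, $\beta$ and the
configuration, and may change from one occurrence to the next.

\begin{lemma}\label{lem:geometry}
Almost surely on $\{0\leftrightarrow\infty\}$, the directed path from the origin
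has a final segment $P$, starting at a vertex $o$ with $x(o)\ge1$, for which the
following hold. Here $z$ ranges over the cluster, and $z^*$ is the first vertex
of $P$ on the directed path from $z$.
\begin{enumerate}[\rm (a)]
\item $P$ consists of whole stretches of order at least $k_0$ and of pieces of
walls. It contains at most nine stretches of order $k$, and they lie strictly to
the left of column $10^{k+1}$. For all large $k$, it contains at least $k$
stretches with order in $[k,2k)$.
\item For $n\ge1$, the set $V_n=\{z:x(z^*)\le n\}$ is finite and has at most
$Cn^{1/3}$ vertices in each column.
\item $x(z)\le x(z^*)$, unless $z$ is in the core of a trap anchored on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a_k$ be the least nonnegative element of $A_k$. Then $a_k<10^k$ and
$a_{k+1}=a_k+d_k10^k$, where the digits $d_k$ are independent and uniform on
$\{0,\ldots,9\}$. Put $m(n)=\max_{0\le x\le n}w(x)$, so that $m(n)=k$ exactly
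when $a_k\le n<a_{k+1}$. Since $m(n)\to\infty$, \eqref{eq:max} shows that for all
large $n$ the directed path from the origin leaves column $n$ along a row of
order $m(n)$. So for all large $k$, say $k\ge l$, it runs from column $a_k$ to
column $a_{k+1}$ through $d_k$ stretches of order $k$. Take $l\ge k_0$ so large
that $a_l\ge1$, and let $P$ begin with the first of these stretches. The last
claim holds because $(d_k+\cdots+d_{2k-1})/k\to9/2$ a.s., by the strong law of
large numbers.

(b) By translation invariance,
\[
\sum_{x\ge1}\Pf\big[8^{w(x)}>x\big]\le\E\big[8^{w(0)}\big]
\le\sum_{k\ge0}(8/10)^k<\infty ,
\]
so Borel--Cantelli gives $2^{m(n)}\le Cn^{1/3}$. We may assume $n\ge x(o)$, as
otherwise $V_n$ is empty. The directed path from any $z\in V_n$ uses the edge by
which $P$ leaves column $n$, and this edge is in a row of order $m(n)$. By
\eqref{eq:max}, the path has not previously met a row or column of greater
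order. (This includes an initial piece in a wall or trap, which leads to a row
of order at least that of the columns it meets.) Hence $V_n$ lies inside one
rectangle of the grid formed by $A_{m(n)+1}$ and $B_{m(n)+1}$, and such a
rectangle has height $6\cdot2^{m(n)}$.

(c) The directed path from $z$ makes no step to the left unless $z$ is in a
core. If $z$ is in a trap that is not anchored on $P$, then by (a), $P$ avoids
the interior of the stretch carrying that trap. So the path from $z$ does not
meet $P$ before the right end of this stretch, which is to the right of $z$.
\end{proof}

For the rest of the paper we fix a configuration as in the lemma, and $\Pf$ and
$\E$ refer to the walk alone. The walk a.s.\ leaves each finite set $V_n$, so it
visits every vertex of $P$. Discarding finitely many steps does not affect the
speed, so by the strong Markov property we may assume that $Z_0=o$.

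Give each open edge $\{u,z\}$ the conductance $\beta^{\max\{x(u),x(z)\}}$. Its
resistance is the reciprocal. The walk chooses edges in proportion to their
conductances. It is therefore reversible with respect to the total conductance
$\pi(z)$ of the edges at $z$, and
\begin{equation}\label{eq:pi}
\beta^{x(z)}\le\pi(z)\le(\beta+3)\beta^{x(z)} .
\end{equation}
Finally, put $\alpha=\log\beta/\log\gamma$, so that
$\beta^{-1}k^{-\alpha}\le\beta^{-e_k}\le k^{-\alpha}$.

\section{The positive speed regime}\label{sect:positive}

Let $G(z)$ be the expected number of visits to $z$.

\begin{lemma}\label{lem:green}
If $x(z^*)=n$, then $G(z)\le Cn^{1/3}\beta^{x(z)-n}$. If in addition $z^*$ is an
anchor, then $G(z)\le C\beta^{x(z)-n}$.
\end{lemma}

\begin{proof}
In a finite network, the expected number of visits to $z$ by a walk started at
$o$ and killed at $u$ is $\pi(z)$ times the voltage at $z$ when $u$ is grounded
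and a unit current flows from $o$ to $u$ \citep[Proposition~2.1]{LP}. In our
tree, with $u\in P$, the current flows only along $P$. Letting $u$ tend to
infinity along $P$ gives
\[
G(z)=\pi(z)R(z^*),
\]
where $R(z^*)$ is the sum of the resistances along $P$ from $z^*$ onwards. Let
$h_j$ be the number of edges of $P$ with conductance $\beta^j$. By
\eqref{eq:pi},
\[
G(z)\le C\beta^{x(z)-n}\sum_{i\ge0}h_{n+i}\,\beta^{-i}.
\]
The edges counted by $h_j$ end at distinct vertices of $P$ in column $j$, so
$h_j\le Cj^{1/3}$ by Lemma~\ref{lem:geometry}(b). Since $n+i\le n(1+i)$, the
first bound follows. If $z^*$ is the anchor of a trap of order $k$, then
$h_{n+i}=1$ for $0\le i<10^k/2$. For larger $i$ we have $n<10^{k+1}\le20i$, so
$h_{n+i}\le Ci^{1/3}$. The sum is then at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, case $\beta>\beta_c$]
Call $n$ \emph{special} if column $n$ contains $o$, or the midpoint or right end
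of a stretch of $P$. The stretches of order $k$ account for at most $18$ special
numbers, each at least $10^k/2$. Hence
\begin{equation}\label{eq:sparse}
\sum_{n\text{ special}}n^{-1/3}<\infty .
\end{equation}
Call a vertex of $P$ \emph{plain} if its column is not special. The open edges at
a plain vertex are exactly the two horizontal ones, and both belong to $P$. So by
Lemma~\ref{lem:geometry}(c), any other vertex of the cluster lies in the core of
a trap anchored on $P$, or in one of the sets
\[
S_n=\{z:x(z)\le x(z^*)=n\},\qquad n\text{ special}.
\]
We claim that a.s.\ only $o(t)$ of the first $t$ steps start from such vertices.

The core of a trap of order $k$ can only be entered at its leftmost vertex. If
the trap is anchored on $P$, this vertex is visited with probability at most
$C\beta^{-e_k}\le Ck^{-\alpha}$, by Lemma~\ref{lem:green}. There are at most nine
such traps for each $k$, and $\alpha>1$. So a.s.\ only finitely many of these
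cores are visited. As $G$ is finite, the total time spent in them is finite.

Let $T_n$ be the total time spent in $S_n$ if $n$ is special, and $T_n=0$
otherwise. Summing the first bound of Lemma~\ref{lem:green} column by column,
with Lemma~\ref{lem:geometry}(b), gives
\[
\E[T_n]\le\sum_{i\ge0}Cn^{1/3}\cdot n^{1/3}\beta^{-i}\le Cn^{2/3}.
\]
By \eqref{eq:sparse}, $\sum_nT_n/n$ has finite mean and so is a.s.\ finite.
Kronecker's lemma then gives $T_1+\cdots+T_n=o(n)$. The walk must pass through
column $n$ to reach $S_n$, so by time $t$ it has visited no $S_n$ with
$n>X_0+t$. This proves the claim.

Let $\delta(z)\in[-1,1]$ be the mean horizontal displacement in one step from
$z$. Then $X_t-\sum_{s<t}\delta(Z_s)$ is a martingale with bounded increments, so
it is $o(t)$ a.s. At plain vertices $\delta=(\beta-1)/(\beta+1)$. By the claim,
$X_t/t\to(\beta-1)/(\beta+1)$ a.s.
\end{proof}

\section{The zero speed regime}\label{sect:zero}

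Let $D_t=\max_{0\le r\le s\le t}(X_r-X_s)$ be the longest backtrack up to time
$t$. The next lemma uses nothing about the configuration.

\begin{lemma}\label{lem:backtrack}
Almost surely, $D_t=O(\log t)$.
\end{lemma}

\begin{proof}
By reversibility and \eqref{eq:pi}, the $j$-step transition probabilities satisfy
\[
p_j(u,z)=\frac{\pi(z)}{\pi(u)}\,p_j(z,u)\le(\beta+3)\beta^{x(z)-x(u)} .
\]
Let $r<s$. Given $Z_r$, there are at most $(2s+1)^2$ possible values of $Z_s$, so
\[
\Pf\big[X_r-X_s\ge5\log_\beta s\big]\le(\beta+3)(2s+1)^2s^{-5}.
\]
This is summable over all pairs $0\le r<s$, and Borel--Cantelli applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, case $\beta<\beta_c$]
Consider a trap of order $k$ with anchor $u\in P$. Say that it \emph{catches} the
walk if, from its first visit to $u$, the walk reaches the tip before returning
to $u$. By the escape probability formula \citep[Section~2.2]{LP}, this has
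probability $1/(\pi(u)\rho)$, where the effective resistance $\rho$ from anchor
to tip is the sum of the resistances along the trap. The trap has at most three
edges of any given conductance, and none of conductance below
$\beta^{x(u)-e_k}$. So $\rho\le C\beta^{e_k-x(u)}$, and the probability of a
catch is at least $c\beta^{-e_k}\ge ck^{-\alpha}$. Whether it occurs is decided
before the walk first reaches the next anchor on $P$. Catches by different traps
are therefore independent, by the strong Markov property.

For large $k$, Lemma~\ref{lem:geometry}(a) provides at least $k$ traps on $P$
with order in $[k,2k)$. The probability that none of them catches the walk is at
most
\begin{equation}\label{eq:miss}
\exp\Big(-ck\min_{k\le j<2k}\beta^{-e_j}\Big)\le\exp\big(-ck^{1-\alpha}\big),
\end{equation}
which is summable because $\alpha<1$. So a.s., for all large $k$, one of them
does. By Lemma~\ref{lem:geometry}(a) and (c), the walk cannot reach column
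$100^k$ until it has gone past the anchor of that trap along $P$. Before doing
so, it must come back from the tip to the anchor. Thus, for all large $k$ and all
$t$,
\[
X_t\ge100^k\quad\text{implies}\quad D_t\ge10^{k-1}.
\]
Choosing $k$ with $100^k\le X_t<100^{k+1}$, we get $X_t\le10^4D_t^2$ whenever
$X_t$ is large. Also $X_t\ge X_0-D_t$. Lemma~\ref{lem:backtrack} now gives
$|X_t|=O((\log t)^2)$ a.s., so the speed is zero.
\end{proof}

We end with the critical case. Once the traps fit above their stretches, the
proof of positive speed needs only that $\sum_k\beta^{-e_k}<\infty$. The proof of
zero speed needs only that the left side of \eqref{eq:miss} is summable. With
$e_k=\lceil\log_\gamma(k(\log k)^2)\rceil$, the first condition holds for
$\beta\ge\gamma$ and the second for $\beta<\gamma$. With
$e_k=\lceil\log_\gamma(k/(\log k)^2)\rceil$, the first holds for $\beta>\gamma$
and the second for $\beta\le\gamma$. Both choices therefore give
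Theorem~\ref{th:main}, and the speed at $\beta=\beta_c$ is
$(\gamma-1)/(\gamma+1)$ for the first and zero for the second.

\end{document}
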